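\documentclass{amsart}

\usepackage{amsmath,amssymb,mathrsfs,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\E}{\varepsilon}
\newcommand{\nuE}{\nu_\varepsilon}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\scrF}{\mathscr{F}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\hZ}{\widehat{Z}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\hf}{\widehat{f}}
\newcommand{\hg}{\widehat{g}}
\newcommand{\bT}{\overline{T}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\sign}{sign}

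\begin{document}

\title[The KPZ limit of non-simple exclusion]
{A short proof of the Kardar--Parisi--Zhang limit for weakly asymmetric non-simple exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dembo and Tsai proved that a class of weakly asymmetric exclusion processes
with hopping range at most $3$ converges to the Kardar--Parisi--Zhang (KPZ) equation.
We give a short proof of their theorem, for the same rates and the same initial data.
It uses neither entropy production nor the one-block and two-blocks estimates.
Instead, the replacement lemma follows from the moment bounds that give tightness
and from the recurrence of a single random walk.
A reflection symmetry takes the place of the matching equations for the drift,
and the centering constant is obtained in closed form.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This paper concerns the fluctuations of exclusion processes
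whose particles may hop over their neighbors.
The particles live on $\bbL:=\frac12+\bbZ$, at most one to a site.
The spin $\eta_t(y)$ is $1$ if $y$ is occupied at time $t$, and $-1$ if it is empty.
Fix a range $m\ge1$.
A \emph{hop} is an ordered pair $\omega=(y,y')$ of sites with $0<|y'-y|\le m$,
and we write $x\in\omega$ if $x$ is an integer between $y$ and $y'$.
The hops carry independent Poisson clocks $Q^\omega$ of rates $q_\omega=q_{y'-y}$.
If $Q^\omega$ rings while $y$ is occupied and $y'$ is empty, the particle moves from $y$ to $y'$.

The height function $h_t$ on $\bbZ$ has increments
$h_t(y+\frac12)-h_t(y-\frac12)=\eta_t(y)$.
A move along $\omega$ changes $h_t(x)$ at each $x\in\omega$,
by $-2$ if it goes to the right and by $+2$ if it goes to the left.
The initial height $h_0$ is independent of the clocks,
and $\scrF_t$ is generated by $h_0$ and the clocks up to time $t$.

The rates, and the law of $h_0$, depend on a small parameter $\E>0$.
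Fix $\lambda>0$ and positive numbers $r_1,\dots,r_m$ with sum $1$, and let
\begin{equation}\label{eq:rates}
	q_{\pm k}=\tfrac12 r_k\big(1\mp\gamma^\E_k\E^{1/2}\big),\qquad k=1,\dots,m.
\end{equation}
As in Dembo and Tsai \cite{DT}, the asymmetries are required to satisfy
\begin{equation}\label{eq:gamma}
	\gamma^\E_k=\lambda\Big(1+\frac{2b_k}{kr_k}\Big)+O(\E),
	\qquad\text{where}\quad b_j:=\sum_{k=1}^m(k-j)_+\,r_k .
\end{equation}

The limit of the height is described by the KPZ equation
$\partial_TH=\frac12\partial_X^2H-\frac12(\partial_XH)^2+W$ of \cite{KPZ},
where $W$ is spacetime white noise.
Its Cole--Hopf solution is, in law, $H=-\log\calZ$,
where $\calZ$ is the mild solution of the stochastic heat equation (SHE):
\begin{equation}\label{eq:SHE}
	\calZ_T(X)=\int_\bbR P_T(X-Y)\calZ_0(Y)\,dY
	+\int_0^T\!\!\int_\bbR P_{T-S}(X-Y)\calZ_S(Y)\,W(dY\,dS).
\end{equation}
Here $P_T$ is the centered Gaussian density of variance $T$,
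and $\calZ_0$ is independent of $W$.
The microscopic counterpart of $\calZ$ is
\begin{equation}\label{eq:Z}
	Z_t(x):=\exp\big(-\delta h_t(x)+\E\nuE t\big),\qquad \delta:=\lambda\E^{1/2},
\end{equation}
interpolated linearly in $x$, where $\nuE$ is any constant of the form
\begin{equation}\label{eq:nu}
	\nuE=\E^{-1/2}\tanh(\delta/2)\sum_{k=1}^m kr_k\gamma^\E_k+o(\E).
\end{equation}
Put $\alpha:=\sum_kk^2r_k$, $\beta:=\alpha^{-1}\lambda^{-4}$, $\beta':=\lambda^{-2}$, and
\begin{equation*}
	\calZ^\E_T(X):=Z_{\E^{-2}\beta T}(\E^{-1}\beta'X).
\end{equation*}
With $\|\cdot\|_p$ the $L^p$ norm of a random variable,
the result to be proved is the following.

\begin{theorem}[{\cite[Theorem 1.1]{DT}}]\label{thm:main}
Let $m\le3$, and assume \eqref{eq:rates} and \eqref{eq:gamma}.
Assume that $\calZ^\E_0$ converges weakly in $C(\bbR)$ to a process $\calZ_0$,
and that for each $u\in(0,\frac12)$ there are finite $C$ and $a$ such that,
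for all $\E$ and all $x,x'\in\bbZ$,
\begin{align}
	\label{eq:ic:bd}
	\|Z_0(x)\|_{14}&\le Ce^{a\E|x|},\\
	\label{eq:ic:Holder}
	\|Z_0(x)-Z_0(x')\|_{14}&\le C(\E|x-x'|)^u e^{a\E(|x|+|x'|)}.
\end{align}
Then $\calZ^\E$ converges weakly in the Skorokhod space $D([0,\infty),C(\bbR))$
to the solution of \eqref{eq:SHE} started from $\calZ_0$.
\end{theorem}

\begin{remark}\label{rmk:nu}
Adding $c\E$ to $\nuE$ multiplies $\calZ^\E_T$ by $e^{c\beta T}$,
so the theorem can hold for only one centering, up to $o(\E)$.
In \cite{DT} this constant is expressed through the solution of an auxiliary linear system.
The formula printed in the 2013 arXiv version, to which all our numbered references point,
contains two arithmetic slips.
We check in Appendix \ref{sec:app} that it is of the form \eqref{eq:nu} once they are corrected.
\end{remark}

The case $m=1$ is due to Bertini and Giacomin \cite{BG}.
It rests on G\"artner's observation \cite{G} that, for suitable parameters,
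the drift of $Z$ is exactly a discrete Laplacian.
This fails for $m>1$.
Dembo and Tsai showed that for $m\le3$ the drift is still a Laplacian up to two error terms,
each built from $Z$ and a local function of the spins with vanishing mean.
They removed these errors, and a similar one in the quadratic variation,
by an entropy production bound in infinite volume followed by one-block and two-blocks estimates.
Yang \cite{Y} extended the convergence to every finite $m$.
His proof builds on theirs and adds a dynamical one-block estimate and a multiscale analysis;
we do not recover that extension.
The method of energy solutions \cite{GJ,GP} allows more general rates,
but works at or close to an invariant measure.

We keep the plan of \cite{BG,DT}: a discrete SHE, then moment bounds, then a martingale problem.
The main change is in the treatment of the error terms.
At positive macroscopic times, $Z$ satisfies a H\"older bound in $L^{14}$
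with exponent exactly $\frac12$, down to the lattice scale.
So the average of $\ell$ consecutive spins, weighted by $Z$,
is $O(\ell^{-1/2})$ already for \emph{fixed} $\ell$.
To pass from a product of spins to such an average,
it is enough to run the process for a \emph{fixed} microscopic time.
Over such a time the asymmetry is negligible, and an elementary coupling applies.
No intermediate scale appears.

Two other steps also become shorter.
We compare the drift with the Laplacian of the unperturbed rates $r_k$.
Its third order terms are then disposed of by a reflection, whatever their coefficients,
and its constant term is found by integrating against one product measure.
There are no matching equations to solve.
Also, we need the discrete heat kernel only in a weighted $\ell^2$ norm,
where all bounds follow from Parseval's identity.

Several ideas are borrowed.
From \cite{DT} come the reduction of the drift modulo gradients,
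the remark that the cubic terms are gradients when $m\le3$,
and the use of the regularity of $Z$ to bound a block average
(there, on blocks of length of order $\E^{-1/2}$).
Bounding a time integral through conditional expectations goes back to \cite{BG}.
Corwin, Ghosal, Shen and Tsai \cite{CGST} combined that device with duality,
using the exact dualities and Bethe ansatz formulas of integrable asymmetric models.
We use instead the self-duality of \emph{symmetric} exclusion,
and a coupling of the kind that Spitzer \cite{S} used to classify its invariant measures;
see also \cite[Section VIII.1]{L}.
The product measure mentioned above is a shock measure of the type studied in \cite{BS}.

Everything that concerns the particle system is proved below.
Beyond textbook facts, we quote only Kunita's inequality \eqref{eq:Kunita}
and the martingale characterization of the continuum SHE (Proposition \ref{prop:MG}).
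Theorem \ref{thm:main} is the combination of the next two statements,
in which its hypotheses are assumed.

\begin{proposition}\label{prop:tight}
Every sequence $\E\to0$ has a subsequence along which $\calZ^\E$ converges weakly
in $D([0,\infty),C(\bbR))$ to a process with paths in $C([0,\infty),C(\bbR))$.
\end{proposition}

\begin{proposition}\label{prop:limit}
Every such limit has the law of the solution of \eqref{eq:SHE} started from $\calZ_0$.
\end{proposition}

Section \ref{sec:dSHE} derives the discrete SHE and states the replacement lemma.
The two propositions are proved in Section \ref{sec:conv},
and the replacement lemma in Section \ref{sec:replace}.
Appendix \ref{sec:app} contains the heat kernel bound and the comparison of constants.

\section{Discrete stochastic heat equation}
\label{sec:dSHE}

From now on the hypotheses of Theorem \ref{thm:main} are in force and $\E$ is small.
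Constants $C$ do not depend on $\E$.
The letters $x,i,j,k$ denote integers, and $y,z$ denote sites of $\bbL$.
For a finite set $A\subset\bbL$ put $\eta(A):=\prod_{y\in A}\eta(y)$,
and let $(\tau_x\eta)(y):=\eta(x+y)$.

\begin{definition}\label{defn:local}
A \textbf{local function} is a family $f=f^\E$ of functions of $\eta$
that depend on a fixed finite set of spins and are bounded uniformly in $\E$.
Equivalently, $f=\sum_Ac^\E_A\,\eta(A)$, a fixed finite sum with bounded coefficients.
We call $f$ \textbf{centered} if $c^\E_\emptyset\to0$ as $\E\to0$.
We write $f_t(x):=f(\tau_x\eta_t)$.
\end{definition}

In this section $O(\delta^n)$ stands for $\delta^n$ times a local function.
When the clock of $\omega=(y,y')$ rings, $Z(x)$ is multiplied by $1+J_\omega$ for each $x\in\omega$, where
\begin{equation*}
	J_\omega(\eta):=\big(e^{2\delta\sign(y'-y)}-1\big)\frac{(1+\eta(y))(1-\eta(y'))}4 .
\end{equation*}
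Hence $dZ_t(x)=(\Omega_t(x)+\E\nuE)Z_t(x)\,dt+dM_t(x)$, with $M_0=0$ and
\begin{equation}\label{eq:Omega:M}
	\Omega:=\sum_{\omega\ni0}q_\omega J_\omega,
	\qquad
	dM_t(x):=Z_{t-}(x)\sum_{\omega\ni x}J_\omega(\eta_{t-})\,(dQ^\omega_t-q_\omega\,dt).
\end{equation}

\begin{proposition}\label{prop:dSHE}
There are centered local functions $f$ and $g$ such that
\begin{equation}\label{eq:dSHE}
\begin{split}
	dZ_t(x)={}&\frac12\sum_{k=1}^mr_k\big(Z_t(x+k)+Z_t(x-k)-2Z_t(x)\big)dt+dM_t(x)\\
	&+\E^2(f_tZ_t)(x)\,dt+\E\big((g_tZ_t)(x+1)-(g_tZ_t)(x)\big)dt .
\end{split}
\end{equation}
\end{proposition}

The second line of \eqref{eq:dSHE} will disappear in the limit
because of the following lemma, proved in Section \ref{sec:replace}.

\begin{lemma}\label{lem:replace}
For every centered local function $f$, all $T,B>0$, and $n\in\{1,2\}$,
\begin{equation*}
	\lim_{\E\to0}\ \sup_{|x|\le B/\E}\
	\Big\|\E^2\int_0^{\E^{-2}T}f_t(x)Z_t(x)^n\,dt\Big\|_2=0 .
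\end{equation*}
\end{lemma}

To prepare for the proof of Proposition \ref{prop:dSHE},
note that the ratio $R_j:=Z(j)/Z(0)$ is a local function, with $R_j=1+O(\delta)$.
Define the twisted shift $\Theta f:=R_1\cdot(f\circ\tau_1)$.
It is invertible, and for every $j\in\bbZ$,
\begin{equation}\label{eq:Theta}
	\Theta^jf=R_j\cdot(f\circ\tau_j),
	\qquad
	(\Theta^jf)_t(x)\,Z_t(x)=(f_tZ_t)(x+j).
\end{equation}
Let $\mu$ be the product measure under which $\eta(y)=\pm1$ has probability
$e^{\pm\sign(y)\delta/2}/(2\cosh(\delta/2))$.
Each spin has mean $O(\delta)$ under $\mu$,
so a local function $f$ is centered if and only if $\mu(f)\to0$.

\begin{lemma}\label{lem:shock}
We have $\mu(\Theta f)=\mu(f)$ for every local function $f$,
and $\mu(\Omega)+\E\nuE=o(\E^2)$.
\end{lemma}

\begin{proof}
Multiplying $\mu$ by $R_1=e^{-\delta\eta(1/2)}$ reverses the bias of the spin at $\frac12$
and changes nothing else.
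The result is a probability measure under which $\tau_1\eta$ has law $\mu$.
This is the first claim.

For $1\le k\le m$ and either sign, $k$ hops of displacement $\pm k$ cross $0$.
Each of them has
\begin{equation*}
	\mu(J_\omega)=\frac{(e^{\pm2\delta}-1)\,e^{\mp\delta}}{4\cosh^2(\delta/2)}=\pm\tanh(\delta/2).
\end{equation*}
So $\mu(\Omega)=\tanh(\delta/2)\sum_kk(q_k-q_{-k})$,
and the second claim follows from \eqref{eq:rates} and \eqref{eq:nu}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dSHE}]
By \eqref{eq:Theta}, the assertion is that
\begin{equation*}
	D:=\Omega+\E\nuE-\frac12\sum_{k=1}^mr_k(R_k+R_{-k}-2)
\end{equation*}
equals $\E^2f+\E(\Theta-1)g$ with $f$ and $g$ centered.
Write $F\simeq F'$ if
\begin{equation*}
	F-F'=c+\E(\Theta-1)g+O(\delta^4)
\end{equation*}
for some constant $c=c(\E)$ and some centered $g$.
It is enough to show that $D\simeq0$.
Indeed, $\mu(R_j)=\mu(\Theta^j1)=1$, so Lemma \ref{lem:shock} gives
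$\mu(D)=o(\E^2)$ and $\mu((\Theta-1)g)=0$.
The constant $c$ must then be $O(\E^2)$.
Hence $f:=\E^{-2}(D-\E(\Theta-1)g)$ is a local function, and $\mu(f)\to0$.

The relation $\simeq$ respects linear combinations with bounded coefficients.
By Lemma \ref{lem:shock}, all powers of $\Theta$ preserve centered functions.
Since $\Theta^j-1$ is $\pm(\Theta-1)$ times a sum of such powers,
every nonempty $A$ and every $j\in\bbZ$ satisfy
\begin{equation}\label{eq:rules}
	\delta^2\eta(A-j)\simeq\delta^2R_j\,\eta(A),
	\qquad\text{and hence}\qquad
	\delta^3\eta(A-j)\simeq\delta^3\eta(A).
\end{equation}

Pairing each hop with its reverse, we find
\begin{equation}\label{eq:Omega}
	\Omega=\sum_{k=1}^m\ \sum_{-k<y<0}
	\Big[\rho_k\big(\eta(y)-\eta(y+k)\big)+\sigma_k\big(\eta(y)\eta(y+k)-1\big)\Big],
\end{equation}
where, by \eqref{eq:rates} and \eqref{eq:gamma},
\begin{align*}
	\rho_k&=\frac{r_k}4\Big(\sinh2\delta-\gamma^\E_k\E^{1/2}(\cosh2\delta-1)\Big)
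	=\frac{r_k}2\,\delta+O(\delta^3),\\
	\sigma_k&=\frac{r_k}4\Big(\gamma^\E_k\E^{1/2}\sinh2\delta-(\cosh2\delta-1)\Big)
	=\frac{b_k}k\,\delta^2+O(\delta^4).
\end{align*}
So the quadratic part of $\Omega$ is $\delta^2\calQ+O(\delta^4)$, with
\begin{equation*}
	\calQ:=\sum_{j=1}^m\frac{b_j}j\sum_{-j<y<0}\eta(y)\eta(y+j)
	=\sum_{k=1}^mr_k\sum_{0<y<y'<k}\ \sum_{y<i<y'}\frac{\eta(y-i)\eta(y'-i)}{y'-y}.
\end{equation*}
The second equality holds because $(0,k)$ contains $(k-j)_+$ pairs of sites at distance $j$.

Let $F^*$ be the function obtained from $F$ by the substitution $\eta(y)\mapsto-\eta(-y)$.
Then $R_j^*=R_{-j}$ and $\calQ^*=\calQ$.
With $\Sigma_k:=\sum_{0<y<k}\eta(y)$, the linear part of $\Omega$ is
$-\sum_k\rho_k(\Sigma_k+\Sigma_k^*)$.
Write $\calQ=\frac12\calQ+\frac12\calQ^*$ and use the first rule in \eqref{eq:rules},
with $(A,j)=(\{y,y'\},i)$ in the first half and $(A,j)=(\{-y,-y'\},-i)$ in the second.
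This gives $D\simeq F+F^*$, where
\begin{equation*}
	F:=\sum_{k=1}^m\Big[-\rho_k\Sigma_k-\frac{r_k}2R_k
	+\frac{r_k\delta^2}2\sum_{0<y<y'<k}\frac{\eta(y)\eta(y')}{y'-y}\sum_{y<i<y'}R_i\Big].
\end{equation*}
Now insert $R_i=1-\delta\Sigma_i+O(\delta^2)$ and
\begin{equation*}
	R_k=e^{-\delta\Sigma_k}
	=1-\delta\Sigma_k+\delta^2\Big(\frac k2+\sum_{0<y<y'<k}\eta(y)\eta(y')\Big)
	-\frac{\delta^3}6\Sigma_k^3+O(\delta^4).
\end{equation*}
The nonconstant terms of orders $\delta$ and $\delta^2$ cancel.
What remains is $F=c+\delta^3G+O(\delta^4)$, where $c$ is a constant and
$G$ is a combination, with bounded coefficients,
of $\Sigma_k$, $\Sigma_k^3$ and $\eta(y)\eta(y')\Sigma_i$.
Thus $G$ is an odd function of the spins in $(0,m)$.
Consequently $G+G^*$ is a combination, with bounded coefficients, of the differences
\begin{equation*}
	\eta(A)-\eta(-A),\qquad A\subset(0,m)\cap\bbL,\quad |A|\text{ odd}.
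\end{equation*}
Because $m\le3$, such a set $A$ is a single site or $\{\frac12,\frac32,\frac52\}$.
In both cases $-A$ is a translate of $A$.
The second rule in \eqref{eq:rules} gives $\delta^3(G+G^*)\simeq0$, and so $D\simeq0$.
\end{proof}

The assumption $m\le3$ will not be used again.

\section{Convergence to the SHE}
\label{sec:conv}

Fix an arbitrary time horizon $\bT$, on which constants may depend.
Let $a\ge0$ be such that \eqref{eq:ic:bd} and \eqref{eq:ic:Holder} hold with $u=\frac13$.
A hat denotes diffusive rescaling: $\hZ_T(X):=Z_{\E^{-2}T}(\E^{-1}X)$,
and likewise for $\hM$, $\hf$ and $\hg$.
In particular $\calZ^\E_T(X)=\hZ_{\beta T}(\beta'X)$.
For functions on $\E\bbZ$ put
\begin{gather*}
	(\phi,\psi)_\E:=\E\sum_{X\in\E\bbZ}\phi(X)\psi(X),
	\qquad
	\nabla_\E\phi(X):=\frac{\phi(X)-\phi(X-\E)}\E,\\
	\Delta_\E\phi(X):=\frac1{2\E^2}\sum_{k=1}^mr_k\big(\phi(X+\E k)+\phi(X-\E k)-2\phi(X)\big).
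\end{gather*}

We begin with a crude bound.
For $s\le t\le s+t_0$ we have $|\log Z_t(x)-\log Z_s(x)|\le2\delta\mathcal N+C\E t_0$,
where $\mathcal N$ counts the rings in $(s,s+t_0]$ of the clocks $Q^\omega$ with $\omega\ni x$.
This is a Poisson variable of mean at most $mt_0$, independent of $\scrF_s$.
Therefore
\begin{equation}\label{eq:crude}
	\Big\|\sup_{s\le t\le s+t_0}|Z_t(x)-Z_s(x)|\Big\|_{14}\le C(t_0)\,\E^{1/2}\|Z_s(x)\|_{14}.
\end{equation}
Taking $s=0$ and $t_0=\E^{-2}\bT$, we see that for each fixed $\E$ the function
\begin{equation*}
	w(T):=\sup_{X\in\E\bbZ}e^{-a|X|}\|\hZ_T(X)\|_{14}
\end{equation*}
is bounded on $[0,\bT]$.
We may thus test \eqref{eq:dSHE} against any deterministic $\phi_S(X)$ that is $C^1$ in $S$
and, together with $\partial_S\phi_S$, decays faster than every exponential in $X$.
Summation by parts gives
\begin{equation}\label{eq:weak}
\begin{split}
	d(\phi_S,\hZ_S)_\E={}&(\partial_S\phi_S+\Delta_\E\phi_S,\hZ_S)_\E\,dS+(\phi_S,d\hM_S)_\E\\
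	&+\big[(\phi_S,\hf_S\hZ_S)_\E-(\nabla_\E\phi_S,\hg_S\hZ_S)_\E\big]dS .
\end{split}
\end{equation}

\subsection{Tightness}
\label{sec:tight}

Here we use only that $f$ and $g$ are bounded; Lemma \ref{lem:replace} is not needed.
Let $\xi$ be the random walk on $\E\bbZ$ with generator $\Delta_\E$ started at $0$.
Write $\bfE$ for the expectation over $\xi$, and put $p_T(X):=\E^{-1}\bfE\ind_{\{\xi_T=X\}}$.
For a deterministic kernel $K_S(Y)$, $S\in[0,\bT]$, and $X\in\E\bbZ$, put $K^X_S:=K_S(\cdot-X)$ and
\begin{equation*}
	\calI_X(K):=\int_0^{\bT}\big[(K^X_S,\hf_S\hZ_S)_\E-(\nabla_\E K^X_S,\hg_S\hZ_S)_\E\big]dS
	+\int_0^{\bT}(K^X_S,d\hM_S)_\E .
\end{equation*}
The choice $\phi_S=p_{T-S}(\cdot-X)$ in \eqref{eq:weak} yields, almost surely,
\begin{equation}\label{eq:Duhamel}
	\hZ_T(X)=I_T(X)+\calI_X\big(\ind_{\{S<T\}}\,p_{T-S}\big),
	\qquad I_T(X):=\bfE\hZ_0(X+\xi_T).
\end{equation}

We measure kernels in the norm $|\phi|_*^2:=\E\sum_Ye^{2(a+1)|Y|}\phi(Y)^2$.
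By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
	\E\sum_Ye^{a|Y|}|\phi(Y)|\le C|\phi|_* .
\end{equation}
The following bounds are proved in Appendix \ref{sec:app}.

\begin{lemma}\label{lem:heat}
Let $0<T\le\bT$.
Then $\bfE e^{c|\xi_T|}\le C(c)$ for each $c>0$, and $|p_T|_*\le C\E^{-1/2}$.
If moreover $j\in\{0,1\}$, $0<\kappa\le1$, $0\le S\le\kappa^2$,
and $Y\in\E\bbZ$ satisfies $|Y|\le\kappa$, then
\begin{align}
	\label{eq:heat}
	|\nabla_\E^jp_T|_*&\le CT^{-\frac14-\frac j2},\\
	\label{eq:heat:diff}
	\big|\nabla_\E^j\big(p_{T+S}(\cdot-Y)-p_T\big)\big|_*
	&\le CT^{-\frac14-\frac j2}\min(1,\kappa T^{-\frac12}).
\end{align}
\end{lemma}

\begin{lemma}\label{lem:I}
If $|K_S|_*\le C\E^{-1/2}$ for all $S$, then
\begin{align*}
	e^{-a|X|}\|\calI_X(K)\|_{14}\le{}&C\int_0^{\bT}\big(|K_S|_*+|\nabla_\E K_S|_*\big)w(S)\,dS
	+C\Big(\int_0^{\bT}|K_S|_*^2\,w(S)^2dS\Big)^{\frac12}\\
	&+C\Big(\E^6\int_0^{\bT}|K_S|_*^2\,w(S)^{14}dS\Big)^{\frac1{14}}.
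\end{align*}
\end{lemma}

\begin{proof}
We have $\|\hZ_S(X+Y)\|_{14}\le e^{a|X|}e^{a|Y|}w(S)$.
With Minkowski's inequality and \eqref{eq:CS},
this bounds the $dS$ integral in $\calI_X(K)$ by the first term.

By \eqref{eq:Omega:M}, the stochastic integral is
$\mathcal M:=\sum_\omega\int H_\omega(t)(dQ^\omega_t-q_\omega dt)$, where $t=\E^{-2}S$ and
\begin{equation*}
	H_\omega(t):=\E J_\omega(\eta_{t-})\sum_{x\in\omega}K^X_S(\E x)Z_{t-}(x).
\end{equation*}
Kunita's inequality \cite[Theorem 4.4.23]{A} states that,
for $p\ge2$ and any predictable integrands,
\begin{equation}\label{eq:Kunita}
	\bbE|\mathcal M|^p\le C_p\,\bbE\Big(\int\sum_\omega q_\omega H_\omega^2\,dt\Big)^{p/2}
	+C_p\,\bbE\int\sum_\omega q_\omega|H_\omega|^p\,dt .
\end{equation}
Here $|J_\omega|\le C\E^{1/2}$, each hop crosses at most $m$ integers,
and each integer is crossed by $m(m+1)$ hops. Hence
\begin{equation*}
	v(t):=\sum_\omega\|H_\omega(t)\|_{14}^2\le C\E^2e^{2a|X|}|K_S|_*^2\,w(S)^2 .
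\end{equation*}
Take $p=14$ in \eqref{eq:Kunita}.
Using Minkowski's inequality in its first term and $\sum_\omega\|H_\omega\|_{14}^{14}\le v^7$
in its second, we get
$\|\mathcal M\|_{14}\le C(\int v\,dt)^{1/2}+C(\int v^7dt)^{1/14}$.
Finally, $dt=\E^{-2}dS$ and $\E^{12}|K_S|_*^{14}\le C\E^6|K_S|_*^2$.
\end{proof}

\begin{proposition}\label{prop:moments}
Let $0\le T\le T'\le\bT$, $X,X'\in\E\bbZ$ and $\kappa\in[\E,1]$,
with $|X'-X|\le\kappa$ and $T'-T\le\kappa^2$. Then
\begin{align}
	\label{eq:moment}
	\|\hZ_T(X)\|_{14}&\le Ce^{a|X|},\\
	\label{eq:Holder}
	\|\hZ_{T'}(X')-\hZ_T(X)\|_{14}&\le Ce^{2a|X|}\kappa^{1/3},\\
	\label{eq:sharp}
	\|\hZ_T(X')-\hZ_T(X)\|_{14}&\le Ce^{a|X|}\,T^{-3/4}\kappa^{1/2}\qquad(T>0).
\end{align}
\end{proposition}

\begin{proof}
By \eqref{eq:ic:bd} and Lemma \ref{lem:heat}, $\|I_T(X)\|_{14}\le Ce^{a|X|}$.
For $L\ge1$ let $w_L:=\sup_{S\le\bT}e^{-LS}w(S)$, which is finite.
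Apply Lemma \ref{lem:I} to \eqref{eq:Duhamel},
using \eqref{eq:heat} and $e^{-LT}w(S)\le e^{-L(T-S)}w_L$.
The result is
\begin{equation*}
	w_L\le C+C\big(L^{-1/4}+L^{-1/28}\big)w_L ,
\end{equation*}
with $C$ independent of $L$. A large fixed $L$ gives \eqref{eq:moment}.

Next, by \eqref{eq:Duhamel},
$\hZ_{T'}(X')-\hZ_T(X)=I_{T'}(X')-I_T(X)+\calI_X(K)$ with
\begin{equation*}
	K_S=\ind_{\{S<T'\}}\,p_{T'-S}(\cdot-(X'-X))-\ind_{\{S<T\}}\,p_{T-S}.
\end{equation*}
Put $\theta:=T-S$ if $S<T$, and $\theta:=T'-S$ if $T\le S<T'$. In both cases
\begin{equation*}
	|\nabla_\E^jK_S|_*\le C\theta^{-\frac14-\frac j2}\min(1,\kappa\theta^{-\frac12}),\qquad j=0,1.
\end{equation*}
In the first case this is \eqref{eq:heat:diff}.
In the second it is \eqref{eq:heat}, because $\theta\le\kappa^2$
and a translation by at most $1$ changes $|\cdot|_*$ by a bounded factor.
Now
\begin{equation*}
	\int_0^\infty\theta^{-\frac34}\min(1,\kappa\theta^{-\frac12})\,d\theta=8\kappa^{1/2},
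	\qquad
	\int_0^\infty\theta^{-\frac12}\min(1,\kappa^2\theta^{-1})\,d\theta=4\kappa .
\end{equation*}
Since $w\le C$ and $\E\le\kappa$, Lemma \ref{lem:I} gives
$\|\calI_X(K)\|_{14}\le Ce^{a|X|}\kappa^{1/2}$.

It remains to bound the increment of $I$.
The variable $\Xi:=X'-X+\xi_{T'}-\xi_T$ has $\bfE\,\Xi^2\le(1+\alpha)\kappa^2$.
So \eqref{eq:ic:Holder}, H\"older's inequality and Lemma \ref{lem:heat} give
\begin{equation*}
	\|I_{T'}(X')-I_T(X)\|_{14}
	\le C\,\bfE\big[|\Xi|^{1/3}e^{a|X+\xi_T|+a|X'+\xi_{T'}|}\big]\le Ce^{2a|X|}\kappa^{1/3},
\end{equation*}
and \eqref{eq:Holder} follows.
On the other hand, $I_T(X')-I_T(X)=(p_T(\cdot-X')-p_T(\cdot-X),\hZ_0)_\E$.
By \eqref{eq:ic:bd}, \eqref{eq:CS} and \eqref{eq:heat:diff},
its norm is at most $Ce^{a|X|}\kappa T^{-3/4}$. This proves \eqref{eq:sharp}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tight}]
Let $\widetilde Z$ agree with $\hZ$ at the times $0,\E^2,2\E^2,\dots$
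and be linear in time between them.
Thus $\widetilde Z$ is the bilinear interpolation of $\hZ$ from a grid of mesh $\E^2\times\E$.
On each compact subset of $[0,\infty)\times\bbR$,
\begin{equation*}
	\|\widetilde Z_{T'}(X')-\widetilde Z_T(X)\|_{14}\le C\big(|T'-T|^{1/6}+|X'-X|^{1/3}\big).
\end{equation*}
For grid points this follows from \eqref{eq:moment} and \eqref{eq:Holder},
and linear interpolation in each variable preserves it up to a constant.
Since $14/6>2$, Kolmogorov's criterion and \eqref{eq:moment}
show that $\widetilde Z$ is tight in $C([0,\infty)\times\bbR)$.

On a compact set, $|\hZ-\widetilde Z|$ is at most twice the largest of $O(\E^{-3})$ variables
$\sup_{i\le t\le i+1}|Z_t(x)-Z_i(x)|$.
By \eqref{eq:crude} and \eqref{eq:moment}, each of them has fourteenth moment $O(\E^7)$.
Hence $\hZ-\widetilde Z\to0$ locally uniformly in probability, and the proposition follows.
\end{proof}

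\subsection{Convergence}

We identify the limit by the following standard fact about the continuum equation.
Write $(\phi,\psi):=\int_\bbR\phi\psi\,dX$.

\begin{proposition}[{\cite[Proposition 4.11]{BG}}]\label{prop:MG}
Let $\calZ$ be a process with paths in $C([0,\infty),C(\bbR))$.
Suppose that for each $\bT$ there is $c$ with
$\sup_{T\le\bT}\sup_Xe^{-c|X|}\bbE\calZ_T(X)^2<\infty$.
Suppose also that for each $\phi\in C_c^\infty(\bbR)$ the process
$(\phi,\calZ_T)-(\phi,\calZ_0)-\frac12\int_0^T(\phi'',\calZ_S)dS$
is a martingale in the filtration of $\calZ$,
with quadratic variation $\int_0^T(\phi^2,\calZ_S^2)dS$.
Then $\calZ$ has the law of the solution of \eqref{eq:SHE} with the same initial law.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:limit}]
Let $\hZ$ converge weakly, along a subsequence, to a continuous process $U$.
Fix $\phi\in C_c^\infty(\bbR)$.
For a path $V\in D([0,\infty),C(\bbR))$ put
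\begin{equation*}
	N_T[V]:=(\phi,V_T)-(\phi,V_0)-\frac\alpha2\int_0^T(\phi'',V_S)\,dS,
	\qquad
	\Lambda_T[V]:=\alpha\lambda^2\int_0^T(\phi^2,V_S^2)\,dS .
\end{equation*}
We claim that the square integrable martingale $N^\E_T:=(\phi,\hM_T)_\E$ satisfies, for each $T$,
\begin{equation}\label{eq:claim}
	\big\|N^\E_T-N_T[\hZ]\big\|_2\to0,
	\qquad
	\big\|\langle N^\E\rangle_T-\Lambda_T[\hZ]\big\|_2\to0 .
\end{equation}
Across one lattice cell $\hZ$ changes by a factor $1+O(\delta)$.
So, by \eqref{eq:moment}, we may use $(\cdot,\cdot)_\E$ in place of $(\cdot,\cdot)$
when proving \eqref{eq:claim}.

For the first limit take $\phi_S=\phi$ in \eqref{eq:weak}.
We have $\Delta_\E\phi\to\frac\alpha2\phi''$ uniformly.
The functions $\phi$, $\nabla_\E\phi$ and $\Delta_\E\phi$ are bounded
and supported in a fixed interval.
Hence the time integral of the second line of \eqref{eq:weak} tends to $0$ in $L^2$,
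by Lemma \ref{lem:replace} with $n=1$, and the first limit follows.

For the second limit, the independence of the clocks gives
\begin{equation*}
	\langle N^\E\rangle_T=\E^2\int_0^{\E^{-2}T}\sum_\omega q_\omega J_\omega(\eta_t)^2
	\Big(\sum_{x'\in\omega}\phi(\E x')Z_t(x')\Big)^2dt .
\end{equation*}
Consider the two hops between $x-\frac12$ and $x+k-\frac12$.
Their values of $q_\omega J_\omega^2$ add up to $r_k\delta^2(1-f^k_t(x))+O(\delta^3)$,
where $f^k:=\eta(-\frac12)\eta(k-\frac12)$.
For both, the inner sum is $(k\phi(\E x)+O(\delta))Z_t(x)$, and it vanishes unless $|\E x|\le C$.
So, up to an error that is $O(\delta)$ in $L^2$,
\begin{equation*}
	\langle N^\E\rangle_T=\lambda^2\sum_{k=1}^mk^2r_k\int_0^T\big(\phi^2,(1-\hf^{\,k}_S)\hZ_S^2\big)_\E\,dS .
\end{equation*}
Each $f^k$ is centered, so Lemma \ref{lem:replace} with $n=2$ completes the proof of \eqref{eq:claim}.

Let $S<T$, and let $\Psi[V]$ be a bounded continuous function
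of finitely many values of $V$ at times not exceeding $S$.
Let $\Gamma$ be either $N$ or $N^2-\Lambda$.
Since $N^\E$ and $(N^\E)^2-\langle N^\E\rangle$ are martingales,
\eqref{eq:claim} and \eqref{eq:moment} imply
\begin{equation*}
	\bbE\big[(\Gamma_T[\hZ]-\Gamma_S[\hZ])\,\Psi[\hZ]\big]\to0 .
\end{equation*}
The functional inside the expectation is continuous at every continuous path,
and its value at $\hZ$ is bounded in $L^7$ by \eqref{eq:moment}.
Its expectation at $U$ is therefore $0$.
Thus $N[U]$ is a martingale with quadratic variation $\Lambda[U]$.
By Fatou's lemma, $U$ also inherits the bound \eqref{eq:moment}.

The limit of $\calZ^\E$ is $U_{\beta T}(\beta'X)$, and its initial law is that of $\calZ_0$.
This change of variables turns the coefficients $\alpha$ and $\alpha\lambda^2$ into
$\alpha\beta/\beta'^2=1$ and $\alpha\lambda^2\beta/\beta'=1$.
So Proposition \ref{prop:MG} applies.
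\end{proof}

\section{Replacement lemma}
\label{sec:replace}

We first show that the expectation of a product of spins
hardly changes when one of its sites is moved.
Consider the walk on $\bbZ$ that makes each of the jumps $+k$ and $-k$ at rate $r_k$.
Let $\chi_j(t)$ be the probability that, started from $j$, it has not visited $0$ by time $t$.
The walk is symmetric, irreducible and of finite range, hence recurrent.
So $\chi_j(t)\to0$ as $t\to\infty$, for each $j$.

\begin{lemma}\label{lem:coupling}
Let $A\subset\bbL$ be finite, and let $A'$ be obtained from $A$
by replacing a site $y\in A$ with a site $y+j\notin A$.
Then, for all $s,t\ge0$,
\begin{equation*}
	\big|\bbE[\eta_{s+t}(A)-\eta_{s+t}(A')\mid\scrF_s]\big|\le2\chi_j(t)+C|A|\,t\,\E^{1/2}.
\end{equation*}
\end{lemma}

\begin{proof}
By the Markov property we may take $s=0$ and $\eta_0$ deterministic.
Call $\{z,z'\}$ a bond if $0<|z-z'|\le m$.
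The process exchanges the spins at the ends of a bond at rate $\frac12r_{|z-z'|}+O(\E^{1/2})$;
if the two spins agree, the exchange has no effect and its rate is immaterial.
An exchange turns $\eta(A)$ into $\eta(A^{z,z'})$,
where $A^{z,z'}$ is the image of $A$ under the transposition of $z$ and $z'$.
At most $2m|A|$ bonds have $A^{z,z'}\ne A$.
Therefore $u_t(A):=\bbE\eta_t(A)$ satisfies
\begin{equation*}
	|\partial_tu_t(A)-\mathcal Su_t(A)|\le C|A|\E^{1/2},
	\qquad
	\mathcal Su(A):=\sum_{\{z,z'\}}\tfrac12r_{|z-z'|}\big(u(A^{z,z'})-u(A)\big).
\end{equation*}
On sets of a given size, $\mathcal S$ is a bounded Markov generator.
Let $A_t$ be its chain started from $A$, and let $\bfE$ now denote the expectation over this chain.
Duhamel's formula gives
\begin{equation}\label{eq:duality}
	|u_t(A)-\bfE\,\eta_0(A_t)|\le C|A|\,t\,\E^{1/2}.
\end{equation}

We couple $A_t$ with the chain $A'_t$ started from $A'$.
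As long as they differ, they will do so in exactly two sites,
$y_t\in A_t\setminus A'_t$ and $y'_t\in A'_t\setminus A_t$.
Let the two chains use the same clock on every bond except $\{y_t,y'_t\}$.
If that pair is a bond, give each chain its own clock on it.
When either of these two clocks rings, the sets become equal, and they move together afterwards.
A ring on any other bond containing $y_t$ or $y'_t$ carries that site to the other end of the bond.
Hence $y'_t-y_t$, set to $0$ once the chains have met,
makes each jump $\pm k$ at rate $r_k$ until it reaches $0$.
So $A_t\ne A'_t$ with probability $\chi_j(t)$.
Together with \eqref{eq:duality} for $A$ and for $A'$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:replace}]
By Definition \ref{defn:local} and \eqref{eq:moment},
it is enough to treat $f=\eta(A)$ for a fixed nonempty $A$.
Take any integers $x=x(\E)$ with $|x|\le B/\E$, and put
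\begin{equation*}
	\Phi_S:=\eta_t(x+A)\,Z_t(x)^n,\qquad t=\E^{-2}S .
\end{equation*}
Constants may now depend on $A$, $B$ and $T$.
By \eqref{eq:moment}, $\|\Phi_S\|_2\le C$ for $S\le T$. Hence
\begin{equation*}
	\bbE\Big(\int_0^T\Phi_S\,dS\Big)^2
	=2\int_0^T\!\!\int_0^S\bbE[\Phi_{S'}\Phi_S]\,dS'dS
	\le C\int_0^T\!\!\int_0^S\big\|\bbE[\Phi_S\mid\scrF_{\E^{-2}S'}]\big\|_2\,dS'dS .
\end{equation*}
By bounded convergence, it remains to show that for fixed $0\le S'<S\le T$,
\begin{equation}\label{eq:goal}
	\lim_{\E\to0}\big\|\bbE[\Phi_S\mid\scrF_{\E^{-2}S'}]\big\|_2=0 .
\end{equation}

Fix an integer $\ell\ge1$ and a time $t_0>0$, both independent of $\E$.
Let $y:=\max A$ and $A^j:=(A\setminus\{y\})\cup\{y+j\}$, and split
\begin{equation}\label{eq:split}
	\Phi_S=\bar\eta\,Z_t(x)^n+\big(\eta_t(x+A)-\bar\eta\big)Z_t(x)^n,
	\qquad
	\bar\eta:=\frac1\ell\sum_{j=1}^\ell\eta_t(x+A^j).
\end{equation}

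The first term is small because $Z$ is regular.
With $x':=x+y+\frac12$ we have $\ell|\bar\eta|=|h_t(x'+\ell)-h_t(x')|$.
For small $\E$, both $Z_t(x')$ and $Z_t(x'+\ell)$ are at least $\frac12Z_t(x)$.
The mean value theorem for the exponential then gives
\begin{equation*}
	\delta\ell\,|\bar\eta|\,Z_t(x)\le2\,|Z_t(x'+\ell)-Z_t(x')| .
\end{equation*}
By H\"older's inequality, \eqref{eq:moment}, and \eqref{eq:sharp} with $\kappa=\E\ell$,
\begin{equation*}
	\|\bar\eta\,Z_t(x)^n\|_2\le CS^{-3/4}\,\frac{(\E\ell)^{1/2}}{\delta\ell}\le CS^{-3/4}\ell^{-1/2}.
\end{equation*}

For the second term let $s:=t-t_0$, which exceeds $\E^{-2}S'$ when $\E$ is small.
By \eqref{eq:crude} and \eqref{eq:moment},
replacing $Z_t(x)^n$ with $Z_s(x)^n$ costs $o(1)$ in $L^2$.
The new factor is $\scrF_s$-measurable and bounded in $L^2$, while Lemma \ref{lem:coupling} gives
\begin{equation*}
	\big|\bbE[\eta_t(x+A)-\bar\eta\mid\scrF_s]\big|\le2\max_{1\le j\le\ell}\chi_j(t_0)+Ct_0\E^{1/2}.
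\end{equation*}

Conditioning \eqref{eq:split} first on $\scrF_s$ and then on $\scrF_{\E^{-2}S'}$, we conclude that
\begin{equation*}
	\limsup_{\E\to0}\big\|\bbE[\Phi_S\mid\scrF_{\E^{-2}S'}]\big\|_2
	\le CS^{-3/4}\ell^{-1/2}+C\max_{1\le j\le\ell}\chi_j(t_0),
\end{equation*}
with $C$ independent of $\ell$ and $t_0$.
Letting $t_0\to\infty$ and then $\ell\to\infty$ proves \eqref{eq:goal}.
\end{proof}

\appendix
\section{}
\label{sec:app}

\begin{proof}[Proof of Lemma \ref{lem:heat}]
For complex $\zeta$ let $\mathcal F\phi(\zeta):=\E\sum_Xe^{\mathrm i\zeta X}\phi(X)$. Then
\begin{equation*}
	\mathcal Fp_T(\zeta)=\bfE e^{\mathrm i\zeta\xi_T}=e^{-T\psi(\zeta)},
	\qquad
	\psi(\zeta):=\E^{-2}\sum_{k=1}^mr_k\big(1-\cos(k\E\zeta)\big).
\end{equation*}
In particular $\bfE e^{c|\xi_T|}\le2e^{-T\psi(\mathrm ic)}\le C(c)$.
By Parseval's identity,
\begin{equation}\label{eq:Parseval}
	|\phi|_*^2\le\frac1{2\pi}\sum_\pm\int_{-\pi/\E}^{\pi/\E}
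	\big|\mathcal F\phi\big(\theta\pm\mathrm i(a+1)\big)\big|^2d\theta .
\end{equation}
Let $\zeta=\theta\pm\mathrm i(a+1)$ with $|\theta|\le\pi/\E$.
We have $\operatorname{Re}\cos(k\E\zeta)\le\cos(k\E\theta)+C\E^2$
and $1-\cos(\E\theta)\ge2\pi^{-2}\E^2\theta^2$.
Since $r_1>0$, there is $c_0>0$ such that
$\operatorname{Re}\psi(\zeta)\ge c_0|\zeta|^2-C$.
Also $|\psi(\zeta)|\le C|\zeta|^2$, because $\E\zeta$ is bounded.

It follows that $|\mathcal Fp_T(\zeta)|\le Ce^{-c_0T|\zeta|^2}$.
Thus $|p_T|_*^2\le C\E^{-1}$, and
\begin{equation}\label{eq:Gauss}
	\int_{-\pi/\E}^{\pi/\E}|\zeta|^{2n}|\mathcal Fp_T(\zeta)|^2d\theta\le CT^{-\frac12-n},
	\qquad n=0,1,2.
\end{equation}
Applying $\nabla_\E$ multiplies the transform by $\E^{-1}(1-e^{\mathrm i\E\zeta})$,
which has modulus at most $C|\zeta|$.
Passing from $p_T$ to $p_{T+S}(\cdot-Y)-p_T$ multiplies it by $e^{\mathrm i\zeta Y-S\psi(\zeta)}-1$.
The exponent here has real part at most $C$ and modulus at most $\kappa|\zeta|+C\kappa^2|\zeta|^2$,
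so this factor has modulus at most $C\min(1,\kappa|\zeta|)$.
Now \eqref{eq:heat} and \eqref{eq:heat:diff} follow from \eqref{eq:Parseval} and \eqref{eq:Gauss}.
\end{proof}

We end with the comparison promised in Remark \ref{rmk:nu}, which plays no part in the proof.
Dembo and Tsai use a Laplacian with modified rates $\tilde r_k=r_k+O(\E)$.
They choose $\nuE$ so that the constant terms of $\Omega+\E\nuE$ and of
$\frac12\sum_k\tilde r_k(R_k+R_{-k}-2)$ agree through order $\delta^4$.
The constant term of $R_{\pm k}$ is $(\cosh\delta)^k$, so in our notation this prescription reads
\begin{equation}\label{eq:nu:DT}
	\E\nuE=\sum_{k=1}^mk\sigma_k
	+\frac12\sum_{k=1}^m\tilde r_k\Big(k\delta^2+\frac{3k^2-2k}{12}\,\delta^4\Big).
\end{equation}
The printed formula \cite[(1.27)]{DT} differs from this in two places.
It omits the factor $\frac12$, which is present in \cite[Proposition 2.3]{DT}.
It also has $6k^2-5k$ in place of $3k^2-2k$, the constant term of $\Sigma_k^4$.

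To see that \eqref{eq:nu:DT} is of the form \eqref{eq:nu},
sum the first matching equation in \cite[(1.22)]{DT} over $j$. This gives
\begin{equation*}
	\sum_kk\rho_k=\frac\delta2\Big(1+\frac{\delta^2}6\Big)\sum_kk\tilde r_k+O(\delta^4).
\end{equation*}
Moreover $\sum_kk\sigma_k=\frac12\delta^2\sum_kk(k-1)r_k+O(\delta^4)$.
With $\vartheta:=\tanh(\delta/2)=\frac\delta2-\frac{\delta^3}{24}+O(\delta^5)$,
formula \eqref{eq:Omega} therefore yields
\begin{align*}
	-\mu(\Omega)&=\sum_kk\big(\sigma_k+2\vartheta\rho_k+\vartheta^2\sigma_k\big)\\
	&=\sum_kk\sigma_k+\sum_k\tilde r_k\Big(\frac{k\delta^2}2+\frac{k\delta^4}{24}
	+\frac{k(k-1)\delta^4}8\Big)+O(\delta^5).
\end{align*}
This is the right side of \eqref{eq:nu:DT}, up to $O(\E^{5/2})$.
By the proof of Lemma \ref{lem:shock}, $-\E^{-1}\mu(\Omega)$ is exactly the main term in \eqref{eq:nu}.

\end{document}
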